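\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\rwd}{\operatorname{rwd}}
\newcommand{\iin}{^{\mathrm{in}}}
\newcommand{\out}{^{\mathrm{out}}}

\title{Minimal hard classes and boundary classes\\ for domination and Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hereditary class of graphs on which \textsc{Dominating Set} is NP-complete, but which becomes easy as soon as any one of its graphs is forbidden. We do the same for \textsc{Total Dominating Set}, \textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path}. If $\PP\ne\NP$, each of these problems has continuum many minimal hard classes.

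We also determine the number of boundary classes for each of the four problems: it is again the continuum. For \textsc{Dominating Set}, where a countable family was known, we describe an uncountable family explicitly.
\end{abstract}

\section{Introduction}

An NP-hard graph problem often becomes tractable once enough induced subgraphs are forbidden, and one would like to know exactly where this happens. Call a hereditary class \emph{easy} for a problem if the problem can be solved on it in polynomial time, and \emph{hard} otherwise. (Formal definitions are in Section~\ref{prelim}.) The most direct way to locate the change is to find \emph{minimal hard} classes, that is, hard classes whose proper hereditary subclasses are all easy.

Such classes need not exist. Malyshev~\cite{malyshev:minimal} showed that there are none for the problem of recognising a hereditary property, such as $3$-colourability. He also found minimal hard classes for list-ranking problems, where the input includes lists as well as a graph. For domination and Hamiltonicity, the usual hardness proofs survive the subdivision of edges or a similar stretching operation, and so lead to infinite descending chains of hard classes. To our knowledge, it has remained open whether these problems have any minimal hard class.

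To deal with descending chains, Alekseev~\cite{alekseev} introduced \emph{boundary classes}, the minimal classes that arise as the intersection of a chain of hard classes. A class defined by finitely many forbidden induced subgraphs is hard precisely when it contains a boundary class~\cite{abkl}. The basic task for a given problem is therefore to find its boundary classes, and in the first place to count them. The survey of Malyshev and Pardalos~\cite{survey} covers both notions.

For \textsc{Independent Set}, Alekseev found one boundary class and conjectured that there is no other. For vertex $k$-colourability there are continuum many~\cite{klmt,survey}. For \textsc{Dominating Set}, Alekseev, Korobitsyn and Lozin~\cite{akl} found three boundary classes in 2004, Malyshev~\cite{malyshev:fourth} added a fourth, and Dakhno and Malyshev~\cite{dakhno} gave a countably infinite family. For \textsc{Hamiltonian Cycle}, the first two were found by Korpelainen, Lozin, Malyshev and Tiskin~\cite{klmt}, and Munaro~\cite{munaro} went on to treat \textsc{Hamiltonian Path}. As far as we know, the number of boundary classes has not been determined for any of these last three problems.

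We settle the existence question and the counting question together.

\begin{thm}\label{thm-main}
Suppose that $\PP\ne\NP$, and let $\Pi$ be \textsc{Dominating Set}, \textsc{Total Dominating Set}, \textsc{Hamiltonian Cycle} or \textsc{Hamiltonian Path}.
\begin{enumerate}[label=(\alph*)]
\item There is a hereditary class on which $\Pi$ is NP-complete, and whose proper hereditary subclasses are all easy for $\Pi$ (Theorem~\ref{thm-minimal}).
\item There are exactly $2^{\aleph_0}$ minimal hard classes for $\Pi$, and $\Pi$ is NP-complete on exactly $\aleph_0$ of them (Theorem~\ref{thm-count}).
\item There are exactly $2^{\aleph_0}$ boundary classes for $\Pi$ (Theorem~\ref{thm-boundary}).
\item The classes $\TTT^a$, $a\in\{2,5\}^{\NN}$, defined in Section~\ref{explicit} are pairwise distinct boundary classes for \textsc{Dominating Set} (Theorem~\ref{thm-explicit}).
\end{enumerate}
\end{thm}

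The hypothesis cannot be dropped, since every class is easy if $\PP=\NP$. Parts (a)--(c) hold for every problem that satisfies two general conditions, given in Section~\ref{hardness}.

The proofs use hard instances that consist mainly of long paths, and whose answer is unaffected by extra edges between certain vertices of these paths. For part~(a), we choose the extra edges so that each graph in the class appears along every sufficiently long piece of a path. Forbidding any graph then breaks all the paths into short pieces.

Several ingredients have appeared before. Paths with extra edges governed by the divisibility of positions occur in the power graphs of Lozin, Razgon and Zamaraev~\cite{lrz}, and paths with cliques prescribed by an infinite word occur in the work of Atminas, Collins, Foniok and Lozin~\cite{acfl}. Extending work of Collins et al.~\cite{collins}, Brignall and Cocks~\cite{bc} used almost periodic words to obtain minimal classes of unbounded clique-width, and Sturmian words to obtain uncountably many. Words of these two kinds play corresponding roles in Sections~\ref{minimal} and~\ref{slopes}.

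Section~\ref{prelim} collects definitions and introduces wired graphs, and Section~\ref{hardness} shows that our four problems are hard on them. We construct the minimal hard classes in Section~\ref{minimal} and the boundary classes in Section~\ref{boundary}.

\section{Preliminaries}\label{prelim}

Graphs are simple, and the members of a graph class are finite. A class is \emph{hereditary} if it is closed under isomorphism and vertex deletion. It is \emph{finitely defined} if, in addition, it has only finitely many minimal forbidden induced subgraphs. We write $G[X]$ for the subgraph of $G$ induced by $X$, and $\tau(G)$ for the least size of a vertex cover of $G$. We let $\NN=\{1,2,\dots\}$.

A set $D$ of vertices is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$, and \emph{total dominating} if every vertex has a neighbour in $D$. The corresponding problems ask whether a graph has such a set of at most a given size.

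\subsection{Hard classes and boundary classes}

Let $\Pi$ be a problem in NP whose input is a graph, possibly together with an integer. A hereditary class $\CCC$ is \emph{easy} for $\Pi$ if some polynomial-time algorithm answers $\Pi$ correctly whenever the input graph lies in $\CCC$. Otherwise it is \emph{hard}. We say that $\Pi$ is \emph{NP-complete on $\CCC$} if some NP-complete language has a polynomial-time many-one reduction to $\Pi$ that only produces graphs in $\CCC$.

A \emph{limit class} is the intersection of a sequence $\CCC_1\supseteq\CCC_2\supseteq\cdots$ of hard classes. In particular, every hard class is a limit class. A \emph{boundary class} is a limit class that is minimal under inclusion.

\begin{lemma}[Alekseev, Boliac, Korobitsyn and Lozin~\cite{abkl}]\label{lem-abkl}
Every limit class contains a boundary class. Every finitely defined class that contains a limit class is hard.
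\end{lemma}

Some of our classes depend on a parameter that is not computable. To show that they are hard, we use the theorem that $\NP\subseteq\PP/\mathrm{log}$ implies $\PP=\NP$, in the following form.

\begin{lemma}[Karp and Lipton~\cite{kl}]\label{lem-advice}
Suppose that a polynomial-time algorithm decides an NP-complete language on all inputs of length at most $n$, when given a suitable string of $O(\log n)$ bits that depends only on $n$. Then $\PP=\NP$.
\end{lemma}

\subsection{Rank-width}

A \emph{rank-decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Each edge of the tree splits $V(G)$ into two parts, and its \emph{width} is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between them. The \emph{rank-width} $\rwd(G)$ is the least possible maximum width in such a decomposition, and is $0$ if $|V(G)|\le1$.

Oum and Seymour~\cite{os} proved that a class has bounded rank-width exactly when it has bounded clique-width, and that clique-width expressions with boundedly many labels can then be found in polynomial time. The known algorithms on such expressions give the following.

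\begin{lemma}[\cite{cmr,egw,os}]\label{lem-easy}
Every hereditary class of bounded rank-width is easy for each of the four problems in Theorem~\ref{thm-main}.
\end{lemma}

We use some standard facts without comment. Rank-width does not increase on taking induced subgraphs, and it increases by at most one when a vertex is added. The rank-width of a disjoint union is the maximum over its parts. Paths and cycles have rank-width at most two.

\begin{lemma}\label{lem-rank}
Let $G$ and $G'$ be graphs.
\begin{enumerate}[label=(\alph*)]
\item If $V(G)=V(G')$, and the adjacency matrices differ off the diagonal by a matrix of rank at most $r$ over $\mathrm{GF}(2)$, then $\rwd(G)\le\rwd(G')+r$.
\item Suppose that $G'=G-C$, where $|C|\le s$, and let $v\in V(G')$. If the neighbourhood in $G'-v$ of each vertex of $C$ is either empty or equal to that of $v$, then $\rwd(G)\le\max\{\rwd(G'),s\}$.
\end{enumerate}
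\end{lemma}

\begin{proof}
For (a), use the same decomposition for both graphs. For (b), replace the leaf $v$ in a decomposition of $G'$ by a node with two branches, one consisting of $v$ and the other having leaf set $C$. Each new edge cuts off at most $s$ vertices. At each old edge, the rows contributed by $C$ are zero or copies of the row of $v$, so the width is unchanged.
\end{proof}

By (a), complementing a graph raises its rank-width by at most one, and so does turning an independent set into a clique.

\subsection{Wired graphs}

For $t\in\NN$, let $\lambda(t)$ be the least $j$ such that $3^j$ does not divide $t$. Thus $\lambda$ is the almost periodic word $112112113112\cdots$. A \emph{wire of order $m\ge1$} is a path $p_1p_2\cdots p_{2\cdot3^m-1}$. For $1\le t<3^m$, the vertex $p_{2t}$ is its $t$-th \emph{port}, and the \emph{level} of this port is $\lambda(t)$. The levels are at most $m$, and they read the same from either end.

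A \emph{wired graph of order $m$} is built in three steps.
\begin{enumerate}[label=(\roman*)]
\item Take a non-empty graph, the \emph{frame}, whose components have at most ten vertices each.
\item Add disjoint wires of order $m$, and join each end of each wire to one vertex of the frame. No frame vertex may receive more than three of these edges.
\item Optionally, attach to each port one pendant path with at most three new vertices.
\end{enumerate}
A wired graph has maximum degree at most $12$, and its ports form an independent set. An \emph{overlay} of a wired graph is any graph obtained from it by adding edges between ports.

A \emph{$k$-segment} is a subpath of a wire with $2\cdot3^k$ vertices. It contains exactly $3^k$ consecutive ports, and therefore a port of each of the levels $1,\dots,k$.

\begin{lemma}\label{lem-fragment}
Let $C$ be a connected subgraph of a wired graph of order greater than $k$. If $C$ contains no $k$-segment, then it has at most $160\cdot3^k$ vertices, and at most one port of level greater than $k$.
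\end{lemma}

\begin{proof}
Since $C$ contains no whole wire, it meets at most one component of the frame. Each maximal subpath of a wire in $C$ has fewer than $2\cdot3^k$ vertices and at most $3^k$ ports. Together with its pendant paths, it accounts for at most $5\cdot3^k$ vertices.

If $C$ misses the frame, there is at most one such subpath, and the index of at most one of its ports is divisible by $3^k$. If $C$ meets the frame, each such subpath starts at an end of a wire attached to the relevant frame component, so there are at most $30$ of them. Their ports are among the first or last $3^k-1$ ports of a wire, and so have level at most $k$.
\end{proof}

\section{Problems that are hard on wired graphs}\label{hardness}

Let $m(n)=\lceil\log_3(n+1)\rceil$, so that $1\le m(n)\le n$ and $3^{m(n)}=O(n)$. We call a problem $\Pi$ in NP \emph{admissible} if it satisfies the following two conditions.
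\begin{enumerate}[label=(A\arabic*)]
\item Every hereditary class of bounded rank-width is easy for $\Pi$.
\item There are an NP-complete language $L$ and a polynomial-time algorithm with the following property. Given a non-empty binary string $x$, the algorithm constructs a wired graph $B_x$ of order $m(|x|)$, together with an integer if $\Pi$ requires one. For \emph{every} overlay of $B_x$, the resulting instance of $\Pi$ is positive if and only if $x\in L$.
\end{enumerate}
In this section we show that our four problems are admissible. By Lemma~\ref{lem-easy}, only (A2) needs proof. We read any string that does not encode an instance of the source problem as a fixed negative instance.

\subsection{Domination}

We reduce from \textsc{Vertex Cover} on graphs of maximum degree at most three, which is NP-complete~\cite{gjs}. Recall Poljak's observation~\cite{poljak} that subdividing an edge twice increases $\tau$ by exactly one.

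\begin{lemma}\label{lem-dom}
\textsc{Dominating Set} and \textsc{Total Dominating Set} are admissible.
\end{lemma}

\begin{proof}
Let $G$ be the graph encoded by $x$, and let $m=m(|x|)$. Replace each edge of $G$ by a wire of order $m$ joined to its two ends. Let $G'$ be the graph obtained from $G$ by subdividing every edge $3^m-1$ times. We identify the vertices of $G'$ with the vertices of $G$ and the ports, and the edges of $G'$ with the remaining vertices of the wires. We have
\[\tau(G')=\tau(G)+|E(G)|(3^m-1)/2.\]

For \textsc{Dominating Set}, form $B_x$ by attaching a pendant path $v\,a_v\,b_v$ to every $v\in V(G')$. This is a wired graph, whose frame consists of the vertices of $G$ with their pendant paths. Consider any overlay. A vertex cover of $G'$ together with all the vertices $a_v$ is dominating. Conversely, a dominating set meets every pair $\{a_v,b_v\}$. For each edge of $G'$ it also contains either the corresponding wire vertex or one of its two neighbours. Replacing each such wire vertex by a neighbour yields a vertex cover of $G'$. So the least size of a dominating set is $|V(G')|+\tau(G')$, whatever the overlay.

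For \textsc{Total Dominating Set}, attach paths $v\,a_v\,b_v\,c_v$ instead. A total dominating set contains $b_v$ and one of $a_v,c_v$ for every $v$, and its intersection with $V(G')$ is a vertex cover of $G'$. Conversely, a vertex cover together with all the vertices $a_v$ and $b_v$ is total dominating. The least size is therefore $2|V(G')|+\tau(G')$.
\end{proof}

\subsection{Hamiltonian cycles and paths}

We follow the usual passage from directed to undirected Hamiltonian cycles, with a digraph chosen so that the frame has small components.

\begin{lemma}\label{lem-ham}
\textsc{Hamiltonian Cycle} and \textsc{Hamiltonian Path} are admissible.
\end{lemma}

\begin{proof}
Satisfiability is NP-complete for formulas in which every clause has exactly three literals and every variable occurs at most four times~\cite{tovey}. Given such a formula, order the occurrences of literals arbitrarily and build a digraph $D$ as follows.

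Start with a directed cycle $z_0z_1\cdots z_{N-1}z_0$, whose arcs we call \emph{slots}. There is one slot for each variable and there are two for each clause. For each occurrence $e$ of a literal, add two vertices $e,e'$ and the following arcs:
\begin{enumerate}[label=(\roman*)]
\item $e\to e'$ and $e'\to e$;
\item $z_t\to e'$ and $e\to z_{t+1}$, for both slots $z_tz_{t+1}$ of the clause containing $e$;
\item $z_t\to e$ and $e'\to z_{t+1}$, for the slot $z_tz_{t+1}$ of the variable of $e$;
\item $e'\to f$, for each later occurrence $f$ of the same literal.
\end{enumerate}

Suppose that the formula has a satisfying assignment, and select one true occurrence in each clause. If $e_1<\dots<e_j$ are the selected occurrences of a variable, replace its slot by the path $z_te_1e_1'\cdots e_je_j'z_{t+1}$. Use the two slots of each clause to visit its two other occurrences, by paths of the form $z_te'ez_{t+1}$. This gives a directed Hamiltonian cycle.

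Conversely, take a directed Hamiltonian cycle. Declare a literal true if the tail of its variable's slot is followed on the cycle by one of its occurrences. No literal is declared true together with its negation.

We claim that if the arc $e'\to e$ is unused, then the literal of $e$ is true. Indeed, the predecessor of $e$ is then either the tail of the variable's slot, or $d'$ for an earlier occurrence $d$ of the same literal. In the second case $d'\to d$ is unused, and the claim follows by induction. Now in each clause at most two of the three vertices $e'$ are entered from a slot. So some arc $e\to e'$ is used, and then $e'\to e$ is not. Hence every clause contains a true literal.

We now define $B_x$. Its frame has vertices $u\iin$ and $u\out$ for each $u\in V(D)$, and an edge $u\out w\iin$ for each arc $u\to w$. For each clause, group the vertices $z_t\out,z_{t+1}\iin$ of its slots with the vertices $e\out,(e')\iin$ of its occurrences. For each variable, group the vertices $z_t\out,z_{t+1}\iin$ of its slot with the vertices $e\iin,(e')\out$ of its occurrences. These groups partition the frame, each has at most ten vertices, and no edge joins two groups. Finally, join $u\iin$ to $u\out$ by a wire of order $m(|x|)$ for each $u$.

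In any overlay, the wire vertices other than the ports have degree two. A Hamiltonian cycle must therefore contain the whole path from $u\iin$ to $u\out$ for every $u$, and so it uses no added edge. It follows that the overlay is Hamiltonian if and only if $D$ is.

For \textsc{Hamiltonian Path}, replace the wire of $z_0$ by two wires, joining $z_0\iin$ and $z_0\out$ to two new frame vertices. These have degree one, so they are the ends of any Hamiltonian path, and the same argument applies.
\end{proof}

From now on we assume that $\PP\ne\NP$, and we fix an admissible problem $\Pi$ together with its graphs $B_x$. Only finitely many of these have order at most $k$, so Lemma~\ref{lem-fragment} has the following consequence.

\begin{obs}\label{obs-size}
For each $k$ there is an integer $s_k\ge3$ such that, for every $x$, each connected subgraph of $B_x$ with more than $s_k$ vertices contains a $k$-segment.
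\end{obs}

\section{Minimal hard classes}\label{minimal}

We build one infinite graph that contains an overlay of every $B_x$. Each port of level $j$ will copy the adjacencies of the $j$-th vertex of this same graph, so that every $k$-segment reproduces the first $k$ vertices.

\subsection{The construction}

Fix a set $S\subseteq\NN$. It will be used only to tell classes apart, and $S=\emptyset$ suffices for Theorem~\ref{thm-main}(a). List the non-empty binary strings as $x_1,x_2,\dots$, by length and then lexicographically. Define graphs $A_1,A_2,\dots$, called \emph{blocks}, as follows.
\begin{enumerate}[label=(\roman*)]
\item $A_{2i-1}$ is the complement of the cycle $C_{i+30}$ if $i\in S$, and is a single vertex otherwise. It has no ports.
\item $A_{2i}$ is the wired graph $B_{x_i}$.
\end{enumerate}
Let $A$ be the disjoint union of the blocks, and list its vertices as $v_1,v_2,\dots$, one block after another.

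The \emph{parent} of a port of level $j$ is the vertex $v_j$. The ports of $A_{2i}$ have level at most $|x_i|\le i$, so a parent always lies in an earlier block than its child. The \emph{ancestors} of a vertex $u$ are $u$ itself, its parent, the parent of that, and so on. This sequence ends at a vertex that is not a port, which we call the \emph{root} of $u$. We say that $u$ is a \emph{descendant} of each of its ancestors. Note that $u$ has at most one ancestor in each block.

Define a graph $U^S$ on $V(A)$ by joining $u$ and $w$ whenever some edge of $A$ joins an ancestor of $u$ to an ancestor of $w$. We call that edge a \emph{witness} for $uw$. Let $U_k=U^S[\{v_1,\dots,v_k\}]$, and let $\MMM^S$ be the class of finite induced subgraphs of $U^S$.

\begin{lemma}\label{lem-witness}
The graph $U^S$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every edge $uw$ has exactly one witness. It lies in the later of the blocks containing the roots of $u$ and $w$.
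\item The descendants of any one vertex form an independent set.
\item Let $p$ and $q$ be distinct ports of one block, with levels $i$ and $j$, and let $u$ and $w$ be descendants of $p$ and $q$ respectively. Then $u\ne w$, and $u,w$ are adjacent if and only if $v_i,v_j$ are adjacent.
\item Each wired block induces an overlay of itself in $U^S$, and each other block induces a copy of itself.
\end{enumerate}
\end{lemma}

\begin{proof}
The ports are independent in $A$, so one end of any witness for $uw$ is the root of $u$ or of $w$. The block of the witness contains ancestors of both vertices, so it is not earlier than the block of either root. This determines the block, and $u$ and $w$ each have only one ancestor in it. This proves (a).

If $u$ and $w$ have the same root, a witness would by (a) be a loop at that root, which proves (b). In (c), the vertices $u$ and $w$ differ because they have different ancestors in one block. Their roots are the roots of $v_i$ and $v_j$, and lie before the block of $p$. In all blocks before that one, $u$ has the same ancestors as $v_i$, and $w$ has the same ancestors as $v_j$. So (c) follows from (a).

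For (d), every edge of $A$ is its own witness. If $u$ and $w$ lie in the same block and $u$ is not a port, then the only possible witness for $uw$ is $uw$ itself.
\end{proof}

\begin{lemma}\label{lem-hard}
The class $\MMM^S$ is hard for $\Pi$. If $S$ is finite, then $\Pi$ is NP-complete on $\MMM^S$.
\end{lemma}

\begin{proof}
Let $|x|\le n$ and $m=m(n)$. By Lemma~\ref{lem-witness}(c) and (d), the class contains the overlay of $B_x$ in which ports of levels $i$ and $j$ are joined exactly when $v_iv_j$ is an edge of $U_m$. The graph $U_m$ is determined by the first $m$ blocks, so it can be computed from $S\cap\{1,\dots,m\}$ in time polynomial in $m$.

If $S$ is finite, (A2) now gives a polynomial-time reduction. For arbitrary $S$, the reduction needs $m=O(\log n)$ bits of advice, so $\MMM^S$ is hard by Lemma~\ref{lem-advice}.
\end{proof}

\subsection{Proper subclasses have bounded rank-width}

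The next lemma is the main step. Chains of ancestors can be arbitrarily long, so the bound must not grow with the number of generations.

\begin{lemma}\label{lem-bounded}
For each $k$, the graphs in $\MMM^S$ with no induced copy of $U_k$ have bounded rank-width.
\end{lemma}

\begin{proof}
Choose an initial sequence of blocks that includes $v_1,\dots,v_k$ and all wired blocks of order at most $k$. Call its union the \emph{core}, and let $r$ be its number of vertices.

Let $X$ be a finite set such that $U^S[X]$ has no induced copy of $U_k$, and let $Y$ be the set of all ancestors of vertices of $X$. Then $Y$ is finite and contains $X$. We will show that $\rwd(U^S[Y])\le s_k+r$.

First, $A[Y]$ contains no $k$-segment. Otherwise $Y$ would contain ports of levels $1,\dots,k$ in one block. Each has a descendant in $X$, and by Lemma~\ref{lem-witness}(c) these descendants would induce $U_k$.

Next, let $G$ be obtained from $U^S[Y]$ by deleting the edges whose witness lies in the core. In the adjacency matrix of the deleted edges, the row of a vertex depends only on its ancestors in the core, and hence only on the nearest such ancestor. The row is zero if there is none. The matrix therefore has rank at most $r$, and by Lemma~\ref{lem-rank}(a) it is enough to prove that $\rwd(G)\le s_k$.

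The core vertices are isolated in $G$, since all their ancestors lie in the core. Starting from these, we build $G$ by adding the remaining components of $A[Y]$ one at a time, in the order of their blocks. Let $C$ be the vertex set of the next component, let $u\in C$, and let $w$ be a vertex added earlier. The only ancestor that $w$ could have in the block of $C$ is $w$ itself, and $uw$ is not an edge of $A$. So no witness for $uw$ lies in this block. There are three cases.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is not a port, then it has no neighbour among the earlier vertices.
\item If $u$ is a port of level at most $k$, then all its other ancestors lie in the core. Again it has no neighbour in $G$ among the earlier vertices.
\item If $u$ is a port of level greater than $k$, then its parent $v$ lies in $Y$ and has already been added. The pairs $uw$ and $vw$ have the same witnesses, so $u$ and $v$ have the same neighbours in $G$ among the earlier vertices.
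\end{enumerate}

If $C$ lies in a block that is not wired, then only (i) occurs. In this case we are taking a disjoint union with an induced subgraph of the complement of a cycle, which has rank-width at most $3\le s_k$. If $C$ lies in a wired block, then that block has order greater than $k$. By Observation~\ref{obs-size} and Lemma~\ref{lem-fragment}, we have $|C|\le s_k$, and (iii) occurs for at most one vertex. So Lemma~\ref{lem-rank}(b) applies, or else the step is again a disjoint union. In every case the rank-width remains at most $s_k$.
\end{proof}

\begin{thm}\label{thm-minimal}
For every $S\subseteq\NN$, the class $\MMM^S$ is a minimal hard class for $\Pi$. If $S$ is finite, then $\Pi$ is NP-complete on $\MMM^S$.
\end{thm}

\begin{proof}
Every graph in $\MMM^S$ is an induced subgraph of some $U_k$, so a proper hereditary subclass omits some $U_k$. It is then easy, by Lemma~\ref{lem-bounded} and (A1). The rest is Lemma~\ref{lem-hard}.
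\end{proof}

\subsection{The number of minimal hard classes}

We now show that $S$ can be recovered from $\MMM^S$.

\begin{lemma}\label{lem-distinct}
For $i\in\NN$, the complement of $C_{i+30}$ belongs to $\MMM^S$ if and only if $i\in S$.
\end{lemma}

\begin{proof}
If $i\in S$, use Lemma~\ref{lem-witness}(d). Conversely, suppose that $X$ induces the complement of $C_{i+30}$ in $U^S$. Let $A_j$ be the latest block that contains the root of a vertex of $X$, and let $u\in X$ be any vertex whose root $z$ lies in $A_j$. By Lemma~\ref{lem-witness}(a), every neighbour of $u$ in $X$ is a descendant of a neighbour of $z$ in $A_j$.

The neighbourhood of $u$ in $X$ is the complement of a path on at least $28$ vertices, so it contains a clique of size $14$. By Lemma~\ref{lem-witness}(b), $z$ has degree at least $14$ in $A_j$. Hence $A_j$ is not wired, and must be the complement of a cycle.

As $A_j$ has no ports, the neighbours of $u$ in $X$ also have their roots in $A_j$. Since $U^S[X]$ is connected, the same holds for all of $X$. Two vertices of $X$ are therefore adjacent exactly when their roots are. No two vertices of $U^S[X]$ have the same neighbourhood, so the roots are distinct, and $U^S[X]$ is isomorphic to an induced subgraph of $A_j$. A cycle has no shorter induced cycle, so $j=2i-1$ and $i\in S$.
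\end{proof}

\begin{thm}\label{thm-count}
There are exactly $2^{\aleph_0}$ minimal hard classes for $\Pi$, and $\Pi$ is NP-complete on exactly $\aleph_0$ of them.
\end{thm}

\begin{proof}
Both lower bounds follow from Theorem~\ref{thm-minimal} and Lemma~\ref{lem-distinct}. There are only $2^{\aleph_0}$ classes of finite graphs in all. Finally, suppose that $\Pi$ is NP-complete on a minimal hard class $\CCC$. The graphs produced by the reduction, together with their induced subgraphs, form a hard subclass, which must equal $\CCC$. Thus $\CCC$ is determined by the reduction, and there are only countably many reductions.
\end{proof}

\section{Boundary classes}\label{boundary}

We first count the boundary classes of an arbitrary admissible problem. We then identify an uncountable family for \textsc{Dominating Set}.

\subsection{The number of boundary classes}\label{slopes}

The plan is to find continuum many hard classes, no two of which share a limit class. Let $0<\theta<1$. On every wire of $B_x$, \emph{mark} the $t$-th port if $\lfloor t\theta\rfloor>\lfloor(t-1)\theta\rfloor$. For irrational $\theta$, the marks follow a Sturmian word. All we need is that the number of marks in a $k$-segment differs from $3^k\theta$ by less than one.

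Let $B_x^\theta$ be the overlay of $B_x$ in which the marked ports are made into a single clique. Let $\XXX^\theta$ consist of the graphs $B_x^\theta$ and their induced subgraphs.

\begin{lemma}\label{lem-slopehard}
The class $\XXX^\theta$ is hard for $\Pi$.
\end{lemma}

\begin{proof}
Let $\theta_n$ be the largest of the fractions $\lfloor t\theta\rfloor/t$ with $1\le t<3^{m(n)}$. Then $\lfloor t\theta_n\rfloor=\lfloor t\theta\rfloor$ for all these $t$, and $\theta_n$ can be written with $O(\log n)$ bits. Given $\theta_n$, we can construct $B_x^\theta$ in polynomial time whenever $|x|\le n$. Now apply (A2) and Lemma~\ref{lem-advice}.
\end{proof}

Let $\ZZZ_s$ be the class of graphs that have a clique, possibly empty, such that deleting the edges of the clique leaves only components with at most $s$ vertices.

\begin{lemma}\label{lem-Z}
The class $\ZZZ_s$ contains no limit class for $\Pi$.
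\end{lemma}

\begin{proof}
The class is hereditary and has rank-width at most $s+1$, so it is easy. By Lemma~\ref{lem-abkl} it remains to show that it is finitely defined.

For each minimal forbidden graph $G$, choose a vertex $v$ and a clique $Q$ which shows that $G-v\in\ZZZ_s$. Colour each vertex of $G-v$ according to whether it lies in $Q$ and whether it is adjacent to $v$. Delete the edges of $Q$ from $G-v$, and record the number of components of each coloured isomorphism type. This gives a vector of non-negative integers whose length depends only on $s$. If the vector of $G$ is at most that of $G'$ in every coordinate, then $G$ is an induced subgraph of $G'$. So the vectors of distinct minimal forbidden graphs are incomparable, and by Dickson's lemma there are finitely many.
\end{proof}

\begin{lemma}\label{lem-meet}
If $\theta\ne\eta$, then $\XXX^\theta\cap\XXX^\eta\subseteq\ZZZ_s$ for some $s$.
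\end{lemma}

\begin{proof}
Choose $k$ with $3^k|\theta-\eta|\ge2$, and then $\ell$ with $2\cdot3^\ell>s_k$ and $3^\ell\theta\ge15$. We show that $s=s_\ell$ works. Let $G=B_x^\theta[X]$, and let $\phi$ embed $G$ as an induced subgraph of some $B_y^\eta$. If $G\notin\ZZZ_s$, then $B_x[X]$ has a component with more than $s_\ell$ vertices, and so contains an $\ell$-segment $P$.

The path $P$ has at least $15$ marked vertices, and these form a clique. Unmarked vertices have degree at most $12$ in both $B_x^\theta$ and $B_y^\eta$. Hence $\phi$ sends the marked vertices of $P$ to marked vertices. It also sends the unmarked vertices of $P$ to unmarked vertices, since a vertex with a marked image would be adjacent to that whole clique.

Every edge of $P$ has an unmarked end, so its image is an edge of $B_y$. Thus $\phi(P)$ is a path in $B_y$ with more than $s_k$ vertices, and it contains a $k$-segment. The preimage of this segment is a subpath of $P$ of the same length, and so is a $k$-segment of $B_x$. The two segments have the same number of marks. This number differs by less than one from both $3^k\theta$ and $3^k\eta$, contrary to the choice of $k$.
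\end{proof}

\begin{thm}\label{thm-boundary}
There are exactly $2^{\aleph_0}$ boundary classes for $\Pi$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem-abkl} and~\ref{lem-slopehard}, each class $\XXX^\theta$ contains a boundary class. By Lemmas~\ref{lem-Z} and~\ref{lem-meet}, no boundary class is contained in two of them.
\end{proof}

\subsection{Explicit boundary classes for domination}\label{explicit}

Given $a=(a_1,a_2,\dots)\in\{2,5\}^\NN$, define words by
\[w_1=a_1,\qquad w_{n+1}=w_n\,a_{n+1}\,w_n.\]
Each $w_n$ is a palindrome of length $2^n-1$. These words are prefixes of one infinite word $w$, from which $a$ can be recovered. A path or ray with some marked vertices \emph{spells} a word if its ends are marked and the distances between consecutive marked vertices are the letters of that word, in order.

Let $T^a$ be the tree formed by three rays that start at a common \emph{centre} and each spell $w$. For a graph $F$ with marked vertices, let $\widehat F$ be the graph obtained by making the marked vertices into a clique. We define
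\[\TTT^a=\{\widehat F: F\text{ is a finite induced subgraph of a disjoint union of copies of }T^a\}.\]
Let $F_t$ consist of $t$ disjoint copies of the ball of radius $t$ about the centre of $T^a$. Every member of $\TTT^a$ is an induced subgraph of some $\widehat{F_t}$.

\begin{obs}\label{obs-marks}
Let $F$ be as in the definition of $\TTT^a$. Every vertex of degree at least three in $\widehat F$ is marked. If $F$ has at least four marked vertices then the converse holds, and so $\widehat F$ determines the marked graph $F$.
\end{obs}

\begin{lemma}\label{lem-limit}
The class $\TTT^a$ is a limit class for \textsc{Dominating Set}.
\end{lemma}

\begin{proof}
Let $G$ be a graph with at least one edge and maximum degree at most three. Form $G(n)$ by marking its vertices and replacing each edge by a path that spells $w_n$. Let $\YYY_n$ consist of all the graphs $\widehat{G(n')}$ with $n'\ge n$, together with their induced subgraphs. Clearly $\YYY_1\supseteq\YYY_2\supseteq\cdots$.

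We first show that $\YYY_n$ is hard. Call a subpath of $G(n)$ between consecutive marked vertices a \emph{gap}, and let $g$ be the number of gaps of length five. The marked vertices and the gaps are the vertices and edges of a graph $G'$, obtained from $G$ by subdividing every edge $2^n-2$ times. It is enough to show that the least size of a dominating set of $\widehat{G(n)}$ is $\tau(G')+g$.

A vertex cover of $G'$ dominates the marked clique and the interior of every gap of length two. In each gap of length five, it leaves at most three consecutive vertices undominated, and one more vertex deals with these. Conversely, a dominating set contains an interior vertex of every gap of length five. If it contains neither end of a gap, then it needs one interior vertex when the length is two, and two when the length is five. Moving this extra vertex to an end of the gap produces a vertex cover of $G'$, as required.

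It remains to check that $\bigcap_n\YYY_n=\TTT^a$. Taking $G$ to be a disjoint union of claws shows that $\TTT^a\subseteq\YYY_n$ for every $n$. Conversely, a member of $\YYY_n$ with fewer than $2^n$ vertices has the form $\widehat F$, where $F$ is an induced subgraph of some $G(n')$ in which each component contains at most one vertex of $G$. Each replacement path spells a prefix of $w$ from either end, so each component embeds in $T^a$ with its marks.
\end{proof}

\begin{thm}\label{thm-explicit}
The classes $\TTT^a$, $a\in\{2,5\}^\NN$, are pairwise distinct boundary classes for \textsc{Dominating Set}.
\end{thm}

\begin{proof}
Suppose that $\TTT^a=\TTT^b$. By Observation~\ref{obs-marks}, for each $t\ge4$ the marked forest $F_t$ defined from $a$ embeds in copies of $T^b$. Centres must go to centres, so the two sequences give the same word $w$, and $a=b$.

Now let $\YYY$ be a proper hereditary subclass of $\TTT^a$, and choose $t$ with $\widehat{F_t}\notin\YYY$. Let $N$ be large in terms of $t$, and let $\CCC$ be the class of graphs whose induced subgraphs on at most $N$ vertices all lie in $\YYY$. Then $\CCC$ is finitely defined and contains $\YYY$. We show that $\CCC$ has bounded rank-width. By Lemmas~\ref{lem-abkl} and~\ref{lem-easy} it follows that $\YYY$ is not a limit class, and Lemma~\ref{lem-limit} then completes the proof.

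Let $G\in\CCC$, and let $Q$ be its set of vertices of degree at least three. Applying Observation~\ref{obs-marks} to two vertices of $Q$ together with three neighbours of each, we see that $Q$ is a clique. If $|Q|\le3$ then $\rwd(G)\le5$, because $G-Q$ has maximum degree at most two.

Otherwise, fix a set $Q_0$ of four vertices of $Q$. Let $G_0$ be obtained from $G$ by deleting the edges of $Q$ and marking the vertices of $Q$. If $|X|\le N-4$, then $G[X\cup Q_0]\in\TTT^a$, and by Observation~\ref{obs-marks} its marked vertices must be exactly those in $Q$. So $G_0[X]$ embeds, with its marks, in a disjoint union of copies of $T^a$.

It follows that $G_0$ has maximum degree at most three. For large $N$ it also follows that the ball of radius $2t+2$ about each vertex of degree three embeds in $T^a$, with that vertex at the centre. In particular, vertices of degree three in $G_0$ are more than $2t+2$ apart. Call such a vertex \emph{full} if all three of its legs in this ball have length at least $t$. There are fewer than $t$ full vertices, since the balls of radius $t$ about $t$ of them would induce $\widehat{F_t}$ in $G$.

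At every other vertex of degree three, some leg is a pendant path of $G_0$. After the full vertices are deleted, what remains can therefore be built from a graph of maximum degree at most two by repeatedly adding pendant vertices. By Lemma~\ref{lem-rank}(b), it has rank-width at most two. Hence $\rwd(G_0)\le t+1$ and $\rwd(G)\le t+2$.
\end{proof}

\section{Concluding remarks}

\paragraph{Hard classes with no minimal hard subclass}
Minimal hard classes do not account for all hardness. Let $\mathcal{W}$ consist of the graphs $B_x$, with no added edges, and their induced subgraphs. This class is hard by (A2). Every hard subclass $\CCC$ contains a cycle $H$ of length greater than ten: otherwise, in all but finitely many members of $\CCC$, every cycle lies in the frame, and the rank-width is bounded. Any copy of $H$ in $B_x$ uses a whole wire, so only finitely many members of $\mathcal{W}$ contain $H$. Forbidding $H$ therefore leaves a smaller hard class, and $\CCC$ is not minimal.

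\paragraph{Explicit classes for Hamiltonicity}
Theorem~\ref{thm-boundary} places a boundary class inside each $\XXX^\theta$, but does not identify it. It would be good to have an analogue of Theorem~\ref{thm-explicit} for \textsc{Hamiltonian Cycle}.

\paragraph{Independent sets}
Our method does not cover \textsc{Independent Set}. Indeed, if Alekseev's conjecture that it has a single boundary class is true, then Theorem~\ref{thm-boundary} shows that it is not admissible. We do not know whether it has a minimal hard class.

\begin{thebibliography}{99}
\small

\bibitem{alekseev}
V.~E. Alekseev.
On easy and hard hereditary classes of graphs with respect to the independent set problem.
\emph{Discrete Appl. Math.} 132 (2003), 17--26.

\bibitem{abkl}
V.~E. Alekseev, R.~Boliac, D.~V. Korobitsyn and V.~V. Lozin.
NP-hard graph problems and boundary classes of graphs.
\emph{Theoret. Comput. Sci.} 389 (2007), 219--236.

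\bibitem{akl}
V.~E. Alekseev, D.~V. Korobitsyn and V.~V. Lozin.
Boundary classes of graphs for the dominating set problem.
\emph{Discrete Math.} 285 (2004), 1--6.

\bibitem{acfl}
A.~Atminas, A.~Collins, J.~Foniok and V.~V. Lozin.
Deciding the Bell number for hereditary graph properties.
\emph{SIAM J. Discrete Math.} 30 (2016), 1015--1031.

\bibitem{bc}
R.~Brignall and D.~Cocks.
Uncountably many minimal hereditary classes of graphs of unbounded clique-width.
\emph{Electron. J. Combin.} 29(1) (2022).

\bibitem{collins}
A.~Collins, J.~Foniok, N.~Korpelainen, V.~Lozin and V.~Zamaraev.
Infinitely many minimal classes of graphs of unbounded clique-width.
\emph{Discrete Appl. Math.} 248 (2018), 145--152.

\bibitem{cmr}
B.~Courcelle, J.~A. Makowsky and U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
\emph{Theory Comput. Syst.} 33 (2000), 125--150.

\bibitem{dakhno}
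G.~S. Dakhno and D.~S. Malyshev.
On a countable family of boundary graph classes for the dominating set problem.
\emph{J. Appl. Ind. Math.} 17 (2023).

\bibitem{egw}
W.~Espelage, F.~Gurski and E.~Wanke.
How to solve NP-hard graph problems on clique-width bounded graphs in polynomial time.
In \emph{WG 2001}, Lecture Notes in Comput. Sci. 2204, 117--128.

\bibitem{gjs}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{kl}
R.~M. Karp and R.~J. Lipton.
Some connections between nonuniform and uniform complexity classes.
In \emph{STOC 1980}, 302--309.

\bibitem{klmt}
N.~Korpelainen, V.~V. Lozin, D.~S. Malyshev and A.~Tiskin.
Boundary properties of graphs for algorithmic graph problems.
\emph{Theoret. Comput. Sci.} 412 (2011), 3545--3554.

\bibitem{lrz}
V.~Lozin, I.~Razgon and V.~Zamaraev.
Well-quasi-ordering versus clique-width.
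\emph{J. Combin. Theory Ser. B} 130 (2018), 1--18.

\bibitem{malyshev:minimal}
D.~S. Malyshev.
On minimal hard classes of graphs (in Russian).
\emph{Diskretn. Anal. Issled. Oper.} 16(6) (2009), 43--51.

\bibitem{malyshev:fourth}
D.~S. Malyshev.
A complexity dichotomy and a new boundary class for the dominating set problem.
\emph{J. Comb. Optim.} 32 (2016), 226--243.

\bibitem{survey}
D.~S. Malyshev and P.~M. Pardalos.
Critical hereditary graph classes: a survey.
\emph{Optim. Lett.} 10 (2016), 1593--1612.

\bibitem{munaro}
A.~Munaro.
Boundary classes for graph problems involving non-local properties.
\emph{Theoret. Comput. Sci.} 692 (2017), 46--71.

\bibitem{os}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolinae} 15 (1974), 307--309.

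\bibitem{tovey}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Appl. Math.} 8 (1984), 85--89.

\end{thebibliography}

\end{document}
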